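\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbf R}
\newcommand\T{\mathbf T}
\newcommand\e{\varepsilon}
\newcommand\rb{\partial^*\!}
\newcommand\Lag{\mathcal L}
\newcommand\Dom{\mathcal D}
\newcommand\dd{\mathop{}\!\mathrm d}
\newcommand\symdiff{\mathbin\triangle}
\renewcommand\div{\operatorname{div}}
\DeclareMathOperator\id{id}
\DeclareMathOperator\dist{dist}
\DeclarePairedDelimiter\mean\langle\rangle

\numberwithin{equation}{section}

\begin{document}

\title[Second-order reduction of a capillary problem]{The dimension reduction of a capillary problem at second and higher order}
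\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Gauss's energy of a fixed volume of liquid between two rough plates whose distance is of order~$\e$. Dondl, Pastewka, Sciaraffia and Wang reduced it, up to an error $o(\e)$, to a weighted perimeter problem for the wetted region. We construct a reduced functional, still free of curvature terms, which is $\Gamma$-equivalent to the energy at order~$\e^2$. This holds for $C^1$ data in every dimension whenever the first-order limit is nontrivial, and needs no smoothness or non-degeneracy of the limiting interface. For Lipschitz data the error is $O(\e^2)$, and a second-order term need not exist. We compute the second-order $\Gamma$-limit in the two basic cases, and we expand the minimal energy to all orders for smooth non-degenerate data. Finally, for continuous adhesion coefficients, we show that the first-order model gives the exact leading correction to the energy even if the limiting interface has infinite perimeter.
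\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Liquid trapped between two nearby solids forms bridges, and these bridges can make the solids adhere. For rough solids the force is usually estimated by flooding the gap up to a fixed level~\cite{Persson}. This rule ignores the meniscus that bounds each bridge. The meniscus has an area, which acts as a line tension. It also has a width, over which it feels the curvature of the contact line, the slope of the plates and the variation of their material. If the gap is of order~$\e$, the first effect enters the energy at order~$\e$ and the second typically at order~$\e^2$.

The underlying model is Gauss's capillary energy, for which we refer to~\cite{Finn} and \cite[Chapter~19]{Maggi}. Dondl, Pastewka, Sciaraffia and Wang~\cite{DPSW} recently proved the $\Gamma$-development $F_\e=F^0+\e F^1+o(\e)$ of this energy, in the sense of Anzellotti and Baldo~\cite{AB}. The minimisers of~$F^0$ obey the flooding rule, and $F^1$ is a weighted perimeter. They deduced that $F_\e$ is equivalent at order~$\e$, in the sense of Braides and Truskinovsky~\cite{BT}, to a functional~$G_\e$ of the wetted region, provided that the flooded set has finite perimeter. They left the case of infinite perimeter for further work. They also pointed out that minimisers of~$G_\e$ were not known to approximate those of~$F_\e$ better than the flooded set does. We know of no result on this $\Gamma$-development beyond first order. For diffuse interface energies, curvature terms of higher order were obtained by Anzellotti, Baldo and Orlandi~\cite{ABO} and by Leoni and Murray~\cite{LM}.

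Our main result, Theorem~\ref{thm:main}, improves the error from $o(\e)$ to $o(\e^2)$ for $C^1$ data. The new reduced functional consists of a bulk term and a perimeter term, and its volume constraint accounts for the liquid in the meniscus. The limiting wetted region is only required to have finite perimeter. Thus the flooding level may be critical, have positive measure, or meet the lateral wall. For Lipschitz data the error is $O(\e^2)$, and this is optimal. Theorem~\ref{thm:F2} gives the second-order $\Gamma$-limit in closed form when the flooding level is regular, and when the plates prefer no region at all. For smooth data and a regular level, Theorem~\ref{thm:all} expands the minimal energy and the minimisers to every order. In that case $G_\e$ does predict the first correction to the wetted region (Corollary~\ref{cor:location}). Theorem~\ref{thm:irregular} removes the assumption of finite perimeter from the first-order approximation of the minimal energy, with a rate. In this last regime we obtain the leading correction only.

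The curvature of the contact line disappears from the reduced functional because we describe the meniscus by the analogue of Gibbs's surface of tension. The correction to the volume is then the analogue of the Tolman length~\cite{Tolman}. For the lower bound we straighten the meniscus, by reversing a deformation of the kind used for the recovery sequences in~\cite{DPSW}, and then average across the gap with a suitable weight. For the upper bound we first replace the wetted region by the minimiser of a penalised problem, as in the selection principle of~\cite{CL}. We then build the meniscus from its distance function, using the Jacobian bound of Heintze and Karcher~\cite{HK} and Gromov's observation that nearest points are regular~\cite[Appendix~C]{Gromov}.

Section~\ref{sec:setting} fixes the setting and states the results, and Section~\ref{sec:proofs} proves them. Two short appendices recall the notion of $\Gamma$-equivalence and the regularity theory that we use.

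\section{Mathematical setting and main results}\label{sec:setting}

Let $d\ge1$, and let $\omega$ be the torus $\T^d$ or a bounded connected open subset of~$\R^d$ of class~$C^2$. The plates are the graphs of $\e h_0$ and $\e(z+h_1)$ over~$\omega$. Their relative adhesion coefficients are $\sigma_0$ and~$\sigma_1$, and the lateral wall is neutral. We call $h_0,h_1,\sigma_0,\sigma_1$ the \emph{data}. We always assume that the $h_j$ are Lipschitz, that the $\sigma_j$ are continuous, and that
\[
 g\coloneqq z+h_1-h_0>0,\qquad |\sigma_j|<1\qquad\text{on }\overline\omega .
\]
On $\Omega\coloneqq\omega\times(0,1)$ we put
\[
 h\coloneqq(1-t)h_0+th_1,\qquad \sigma\coloneqq(t-1)\sigma_0+t\sigma_1,\qquad \overline\sigma\coloneqq\sigma_0+\sigma_1 .
\]
The operators $\nabla$ and $\div$ act on $x\in\omega$ only, and $\mean\psi\coloneqq\int_0^1\psi\dd t$. Reduced boundaries are taken relative to $\Omega$ or~$\omega$, and we omit Hausdorff and Lebesgue measures from integrals. A set $A\subset\omega$ is identified with $A\times(0,1)$. We write $\nu_A$ for its outer normal, $P_\psi(A)\coloneqq\int_{\rb A}\psi$, and $P\coloneqq P_1$. Convergence of sets is in~$L^1$.

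After the change of variables $(x,t)\mapsto(x,\e zt+\e h)$, the capillary energy of a set $E\subset\Omega$ of finite perimeter with outer normal $(\nu,\eta)\in\R^d\times\R$ is
\begin{equation}\label{eq:F}
 F_\e(E)=\int_{\rb E}\sqrt{\e^2|g\nu-\eta\nabla h|^2+\eta^2}+\sum_{j=0,1}\int_\omega\chi_E(x,j)\,\sigma_j^\e ,
\end{equation}
where $\sigma_j^\e\coloneqq\sigma_j\sqrt{1+\e^2|\nabla h_j|^2}$; see~\cite[Section~2]{DPSW}. Let $V(E)\coloneqq\int_Eg$ and fix $a\in(0,V(\Omega))$. A set is \emph{admissible} for $F_\e$ if $V(E)=a$, and $m_\e$ is the infimum of $F_\e$ over these sets. In infima and $\Gamma$-limits, every functional is understood to be $\infty$ on sets that are not admissible.

We recall the first two terms of the development. Let $\lambda^*$ be the supremum of all $\lambda$ with $V(\{\overline\sigma<\lambda g\})<a$, and put
\[
 f_\lambda\coloneqq\overline\sigma-\lambda g,\quad f\coloneqq f_{\lambda^*},\quad m_0\coloneqq\lambda^*a-\int_\omega f^-,\quad w\coloneqq g\mean[\big]{\sqrt{1-\sigma^2}} .
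\]
Then $V(\{f<0\})\le a\le V(\{f\le0\})$. Let $\Dom$ be the class of sets $E_0\subset\omega$ of finite perimeter with
\[
 \{f<0\}\subset E_0\subset\{f\le0\},\qquad V(E_0)=a .
\]
This class is nonempty if $\{f<0\}$ and $\{f\le0\}$ have finite perimeter. Under that assumption it is shown in \cite[Theorem~2.5, Corollaries~2.7 and~2.8]{DPSW} that $\e^{-1}(F_\e-m_0)$ $\Gamma$-converges to $F^1=P_w$ with domain~$\Dom$, and that $F_\e$ is equivalent at order~$\e$ to
\[
 G_\e(A)\coloneqq\int_A\overline\sigma+\e P_w(A),\qquad V(A)=a .
\]
In particular $m_\e=m_0+\e m_1+o(\e)$, where $m_1\coloneqq\min_\Dom P_w$.

To go further we replace the linear interpolation $\sigma$ by a nonlinear one. For $\lambda\in\R$ and $x\in\overline\omega$, let $\tau_\lambda(x,\cdot)$ solve
\begin{equation}\label{eq:ode}
 \partial_t\tau_\lambda=\lambda g+\beta\sqrt{1-\tau_\lambda^2},\qquad \tau_\lambda(x,0)=-\sigma_0(x),\quad\tau_\lambda(x,1)=\sigma_1(x).
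\end{equation}
The number $\beta=\beta(x,\lambda)$ is part of the unknown, and there is exactly one solution (Lemma~\ref{lem:ode}). Define a line tension and a probability density on $(0,1)$ by
\[
 w_\lambda\coloneqq g\mean[\Big]{\sqrt{1-\tau_\lambda^2}},\qquad \gamma_\lambda\coloneqq\frac{g\sqrt{1-\tau_\lambda^2}}{w_\lambda},
\]
and the \emph{profile} $\phi_\lambda$ of the meniscus by
\begin{equation}\label{eq:profile}
 \partial_t\phi_\lambda=-\frac{g\tau_\lambda}{\sqrt{1-\tau_\lambda^2}},\qquad\mean{\gamma_\lambda\phi_\lambda}=0 .
\end{equation}
We write $\tau,w_*,\gamma,\phi$ for these functions at $\lambda=\lambda^*$, and we set
\[
 \ell\coloneqq-g^{-1}\partial_\lambda w_\lambda\big|_{\lambda=\lambda^*}.
\]
On $\{f=0\}$ one has $\tau=\sigma$, $w_*=w$ and $\ell=\mean\phi$. For $C^1$ data we also put
\begin{gather*}
 b_1\coloneqq\tfrac12\phi(\cdot,0)^2\nabla\sigma_0+\tfrac12\phi(\cdot,1)^2\nabla\sigma_1-\tfrac12\lambda^*\mean{\phi^2}\nabla g,\qquad b_2\coloneqq-g\mean{\sigma\nabla h},\\
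 Q(A)\coloneqq\frac12\int_A\bigl(\sigma_0|\nabla h_0|^2+\sigma_1|\nabla h_1|^2\bigr)+\int_{\rb A}(b_1+b_2)\cdot\nu_A .
\end{gather*}
The reduced functional is
\begin{equation}\label{eq:Gstar}
 G_\e^*(A)\coloneqq\lambda^*a+\int_Af+\e P_{w_*}(A)+\e^2Q(A),
\end{equation}
and a set $A\subset\omega$ of finite perimeter is admissible for it if
\begin{equation}\label{eq:Ve}
 V_\e(A)\coloneqq V(A)+\e P_{g\ell}(A)=a .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that the data belong to $C^1(\overline\omega)$ and that $\Dom\ne\varnothing$. Then $F_\e$ and $G_\e^*$ are equivalent at order~$\e^2$. More precisely:
\begin{enumerate}
\item[(i)] if $E_\e\to E_0\in\Dom$ and $V(E_\e)=a$, there are sets $A_\e\to E_0$ with $V_\e(A_\e)=a$ and $G_\e^*(A_\e)\le F_\e(E_\e)+o(\e^2)$;
\item[(ii)] if $A_\e\to E_0\in\Dom$ and $V_\e(A_\e)=a$, there are sets $E_\e\to E_0$ with $V(E_\e)=a$ and $F_\e(E_\e)\le G_\e^*(A_\e)+o(\e^2)$;
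\item[(iii)] $m_\e=\inf G_\e^*+o(\e^2)$.
\end{enumerate}
If the data are only Lipschitz, then \textup{(i)--(iii)} hold with $Q$ replaced by~$0$ and $o(\e^2)$ replaced by~$O(\e^2)$.
\end{theorem}

For Lipschitz plates, $\e^{-2}(m_\e-m_0-\e m_1)$ may oscillate even in a non-degenerate problem with $d=1$; see Remark~\ref{rem:lipschitz}.

In two cases the theorem gives the next term of the development explicitly. We say that \emph{the level is regular} if $f\ne0$ on $\partial\omega$ and $\nabla f\ne0$ on $\{f=0\}$. Then $\Dom$ consists of the single set $\{f<0\}$. For $E_0\in\Dom$ we write $\Sigma\coloneqq\rb E_0$ and $\nu_0\coloneqq\nu_{E_0}$. If $\Sigma$ is of class~$C^2$, we put $H_w\coloneqq wH+\nabla w\cdot\nu_0$. Here $H$ is the sum of the principal curvatures, positive for a ball.

\begin{theorem}\label{thm:F2}
Suppose that the data belong to $C^1(\overline\omega)$. In each of the following cases, $\e^{-2}(F_\e-m_0-\e m_1)$ has a $\Gamma$-limit $F^2$, whose domain is the set of minimisers $E_0$ of~$F^1$, and $m_\e=m_0+\e m_1+\e^2\min F^2+o(\e^2)$.
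\begin{enumerate}
\item[(a)] If the level is regular and $\Sigma$ is of class $C^2$, then
\[
 F^2(E_0)=Q(E_0)-\int_\Sigma\biggl(\ell H_w+\frac{\ell^2|\nabla f|}2+\frac{(H_w-\mu g)^2}{2|\nabla f|}\biggr),
\]
where the constant $\mu$ is determined by $\int_\Sigma g(H_w-\mu g)/|\nabla f|=0$.
\item[(b)] If $f\equiv0$, then
\[
 F^2(E_0)=Q(E_0)-\mu\int_\Sigma g\ell ,
\]
where $\mu$ is the Lagrange multiplier of $E_0$, that is, $H_w=\mu g$ in the weak sense.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (b) includes rough neutral plates and flat homogeneous plates. For example, let $\omega=\T^2$, $h_0=h_1=0$, $z=1$ and $\sigma_0=\sigma_1=s\ne0$. Let $a$ be small, so that $E_0$ is a disc. With $c=\sqrt{1-\sigma^2}$ we have
\[
 w=\frac12\Bigl(\sqrt{1-s^2}+\frac{\arcsin s}s\Bigr),\qquad\phi=\frac1{2s}\Bigl(c-\frac{\mean{c^2}}{w}\Bigr),
\]
and therefore
\[
 m_\e=2sa+2w\sqrt{\pi a}\,\e+\frac\pi s\Bigl(1-\frac{s^2}3-w^2\Bigr)\e^2+o(\e^2).
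\]
The first two terms add up to $\min G_\e$. The last bracket is the variance of~$c$, which is positive. So $G_\e$ is not equivalent to $F_\e$ at order $\e^2$ even here.
\end{remark}

For smooth data and a regular level, the expansion continues indefinitely.

\begin{theorem}\label{thm:all}
Suppose that the data are smooth and the level is regular. Then there are numbers $m_2,m_3,\dots$ such that, for every $n\ge1$,
\[
 m_\e=\sum_{k=0}^nm_k\e^k+O(\e^{n+1}).
\]
Moreover, there are smooth functions $u_0=\overline\sigma/g,u_1,u_2,\dots$ on $\overline\Omega$, given near $\Sigma$ by the recursion~\eqref{eq:recursion}, with the following property. If $E^n_\e$ is the admissible sublevel set of $\sum_{k=0}^{n+1}\e^ku_k$, then for small $\e$ and every admissible~$E$,
\begin{equation}\label{eq:stability}
 F_\e(E)\ge F_\e(E_\e^n)+c\,|E\symdiff E_\e^n|^2-C_n\e^{n+1},\qquad c>0 .
\end{equation}
\end{theorem}

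\begin{corollary}\label{cor:location}
In the situation of Theorem~\ref{thm:all}, let $E_\e$ minimise $F_\e$ and let $A_\e$ minimise~$G_\e$. For every $\psi\in C(\overline\omega)$, both $\int_{E_\e}\psi$ and $\int_{A_\e}\psi$ are equal to
\[
 \int_{E_0}\psi+\e\int_\Sigma\psi\,\frac{\mu g-H_w}{|\nabla f|}+o(\e),
\]
with $\mu$ as in Theorem~\ref{thm:F2}\textup{(a)}.
\end{corollary}

If $\Dom=\varnothing$, then $(m_\e-m_0)/\e\to\infty$ and the development breaks down. Our last theorem needs only the standing assumptions. Let $\varpi$ be a continuous nondecreasing modulus of continuity of $\sigma_0$ and~$\sigma_1$. Define $r_\e$ and $\delta_\e$ by
\begin{equation}\label{eq:scales}
 \delta_\e=\e/r_\e=r_\e+\varpi(r_\e).
\end{equation}
Both tend to zero. If $\sigma_j\in C^{0,\alpha}$, we can take $\delta_\e\le C\e^{\alpha/(1+\alpha)}$.

\begin{theorem}\label{thm:irregular}
Without any assumption on the level sets of $f$,
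\[
 \lim_{\e\downarrow0}\frac{m_\e-m_0}{\min G_\e-m_0}=1 .
\]
If $d\ge2$, the quotient is $1+O(\delta_\e)$.
\end{theorem}

The fractal example in \cite[Theorem~2.10]{DPSW} has a discontinuous coefficient and is not covered by this statement.

\section{Proofs}\label{sec:proofs}

Parts (i) and (ii) of Theorem~\ref{thm:main} come from Propositions~\ref{prop:lower} and~\ref{prop:upper}. Theorem~\ref{thm:F2} is then a computation with~$G_\e^*$. Theorem~\ref{thm:all} is proved by a calibration, and Theorem~\ref{thm:irregular} reuses the lemmas behind the two propositions. Throughout, $\e$ is small, and $c,C$ are positive constants independent of~$\e$. The data are extended to a neighbourhood of $\overline\omega$ with the same regularity.

\subsection{Preliminaries}

\begin{lemma}\label{lem:ode}
Problem~\eqref{eq:ode} has exactly one solution with $|\tau_\lambda|<1$. It lies between $-\sigma_0$ and $\sigma_1$, is a smooth function of $(\sigma_0,\sigma_1,\lambda g,t)$, and satisfies
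\begin{equation}\label{eq:ode2}
 \partial_t\tau_\lambda=\lambda g+f_\lambda\gamma_\lambda .
\end{equation}
On $\{f=0\}$ we have $\tau=\sigma$, $w_*=w$ and $\ell=\mean\phi$. For $C^1$ data we also have $\nabla w_*=\nabla w+\ell\nabla f$ on $\{f=0\}$, and everywhere
\begin{equation}\label{eq:b1}
 b_1=\mean[\big]{\phi\nabla(w_*\gamma)+\tfrac12\phi^2\nabla(f\gamma)} .
\end{equation}
\end{lemma}

\begin{proof}
The equation is autonomous, so each solution is constant or strictly monotone. If $\overline\sigma=0$, the solution is constant, and this determines~$\beta$. If $\overline\sigma>0$, the function $\lambda g+\beta\sqrt{1-p^2}$ must be positive for $p\in[-\sigma_0,\sigma_1]$. This means that $\beta>\beta_0$ for some~$\beta_0$, and the remaining condition is
\[
 \int_{-\sigma_0}^{\sigma_1}\frac{\dd p}{\lambda g+\beta\sqrt{1-p^2}}=1 .
\]
At $\beta_0$ the denominator is Lipschitz and has a zero. So the integral decreases strictly from $\infty$ to $0$ on $(\beta_0,\infty)$, and there is one solution. The case $\overline\sigma<0$ is symmetric. For the initial value problem, the derivative of the solution in $\beta$ solves a linear equation with zero initial value and positive source. It is therefore positive at $t=1$, and the implicit function theorem gives smoothness. Integrating~\eqref{eq:ode} gives $f_\lambda=\beta w_\lambda/g$, hence~\eqref{eq:ode2}. In particular $\tau_\lambda=\sigma$ where $f_\lambda=0$.

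Let a dot denote $\partial_\lambda$ at $\lambda^*$. On $\{f=0\}$, \eqref{eq:ode2} gives $\partial_t\dot\tau=g(1-\gamma)$. Also $\dot\tau=0$ at $t=0,1$. By~\eqref{eq:profile},
\[
 -g\ell=\mean{\dot\tau\,\partial_t\phi}=-g\mean{\phi(1-\gamma)}=-g\mean\phi .
\]
The formula for $\nabla w_*$ follows by differentiating $w(x)=w_\lambda(x)|_{\lambda=\overline\sigma(x)/g(x)}$. Finally,
\[
 \nabla(w_*\gamma)=\sqrt{1-\tau^2}\,\nabla g+\partial_t\phi\,\nabla\tau,\qquad\nabla(f\gamma)=\partial_t\nabla\tau-\lambda^*\nabla g .
\]
Since $\mean{\gamma\phi}=0$, the right side of~\eqref{eq:b1} is $\frac12\mean{\partial_t(\phi^2\nabla\tau)}-\frac12\lambda^*\mean{\phi^2}\nabla g=b_1$.
\end{proof}

We next rewrite the energy. On $\rb E$ put $q\coloneqq\eta/\e$ and $R\coloneqq\sqrt{g^2|\nu|^2+q^2}$. Define
\begin{align*}
 S(E)&\coloneqq\int_{\rb E}(R-\sigma q),& U(E)&\coloneqq\int_Ef^++\int_{\Omega\setminus E}f^-,\\
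 \Lag_\lambda(E)&\coloneqq\e S(E)+\int_Ef_\lambda,& L_\lambda(A)&\coloneqq\e P_{w_\lambda}(A)+\int_Af_\lambda .
\end{align*}
Note that $S(E)$ is comparable to $\int_{\rb E}(|\nu|+|q|)$. In~\eqref{eq:F} we expand the square roots and integrate $\partial_t\sigma$ over~$E$ by parts. This gives
\begin{equation}\label{eq:split}
 F_\e(E)=\lambda V(E)+\Lag_\lambda(E)+\e^2T(E),
\end{equation}
where
\[
 T(E)=\frac12\sum_j\int_\omega\chi_E(x,j)\sigma_j|\nabla h_j|^2-\int_{\rb E}\frac{gq}R\,\nu\cdot\nabla h+O(\e)\bigl(1+S(E)\bigr).
\]
For admissible sets it follows that
\begin{equation}\label{eq:excess}
\begin{aligned}
 F_\e(E)-m_0&=U(E)+\e S(E)+O(\e^2)(1+S(E)),\\
 G_\e^*(A)-m_0&=U(A)+\e P_{w_*}(A)+O(\e^2)(1+P(A)).
\end{aligned}
\end{equation}
For arbitrary sets,
\begin{equation}\label{eq:LU}
\begin{aligned}
 \Lag_\lambda(E)+\textstyle\int_\omega f^-&=\e S(E)+U(E)-(\lambda-\lambda^*)V(E),\\
 L_\lambda(A)+\textstyle\int_\omega f^-&=\e P_{w_\lambda}(A)+U(A)-(\lambda-\lambda^*)V(A).
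\end{aligned}
\end{equation}
The function $\tau_\lambda-\sigma$ vanishes at $t=0,1$, and by~\eqref{eq:ode2} its $t$-derivative is $f_\lambda(\gamma_\lambda-1)$. Another integration by parts yields
\begin{equation}\label{eq:key}
 \Lag_\lambda(E)=\e\int_{\rb E}(R-\tau_\lambda q)+\int_Ef_\lambda\gamma_\lambda .
\end{equation}
Uniformly for $p$ in compact subsets of $(-1,1)$, we have the two-sided bound
\begin{equation}\label{eq:deficit}
 R-pq-g\sqrt{1-p^2}\,|\nu|\asymp\frac1R\biggl(q-\frac{gp}{\sqrt{1-p^2}}|\nu|\biggr)^2 .
\end{equation}
Indeed, let $\alpha$ be the angle between $(g|\nu|,q)$ and $(\sqrt{1-p^2},p)$. The two sides are $R(1-\cos\alpha)$ and $R\sin^2\alpha/(1-p^2)$, and $\alpha$ stays away from~$\pi$. In particular $R-\tau_\lambda q\ge w_\lambda\gamma_\lambda|\nu|$. So the same density $\gamma_\lambda$ appears in both terms of~\eqref{eq:key}, which is the purpose of~\eqref{eq:ode}.

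By~\eqref{eq:excess}, admissible sets with energy at most $m_0+C\e$ have bounded perimeter, $\int|\eta|\le C\e$ and $U\le C\e$. Hence they are precompact, and their limits lie in~$\Dom$.

Fix $E_0\in\Dom$. Since $f$ is continuous, $f=0$ on~$\Sigma$. Also $U(E)=\int_{E\symdiff E_0}|f|$. We call a family $E_\e\to E_0$ in $\Omega$ \emph{tight} if $S(E_\e)\to P_w(E_0)$. We call a family $A_\e\to E_0$ in $\omega$ \emph{tight} if $P_{w_*}(A_\e)\to P_w(E_0)$. In both cases the lower limit is always at least $P_w(E_0)$, by~\eqref{eq:deficit} and lower semicontinuity. For tight $A_\e$, Reshetnyak's continuity theorem~\cite[Theorem~2.39]{AFP} states that
\[
 \int_{\rb A_\e}\Psi(x,\nu_{A_\e})\to\int_\Sigma\Psi(x,\nu_0)
\]
for every bounded continuous~$\Psi$. The next lemma is the counterpart in~$\Omega$.

\begin{lemma}\label{lem:tight}
Let $E_\e$ be tight. Then $\chi_{E_\e}(\cdot,j)\to\chi_{E_0}$ in $L^1(\omega)$ for $j=0,1$. If $\Psi$ is continuous on $\overline\Omega\times\R^{d+1}$ and positively $1$-homogeneous in $(\nu,q)$, then
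\[
 \int_{\rb E_\e}\Psi(x,t,\nu,q)\to\int_\Sigma\mean[\big]{\Psi(x,t,\nu_0,-\partial_t\phi)} .
\]
\end{lemma}

\begin{proof}
The traces converge because $\int|\eta|\le C\e$. By~\eqref{eq:deficit}, $S(E_\e)$ is the sum of $\int g\sqrt{1-\sigma^2}|\nu|$ and a nonnegative term. The first has lower limit at least $P_w(E_0)$. So it converges to $P_w(E_0)$, and the second tends to zero. By the Cauchy--Schwarz inequality,
\[
 \int_{\rb E_\e}\Bigl|q-\frac{g\sigma}{\sqrt{1-\sigma^2}}|\nu|\Bigr|\to0 .
\]
We may thus replace $q$ by $g\sigma|\nu|/\sqrt{1-\sigma^2}$, first for Lipschitz $\Psi$ and then by approximation. Now apply Reshetnyak's theorem to the measures $g\sqrt{1-\sigma^2}\,D_x\chi_{E_\e}$, and recall that $\tau=\sigma$ on~$\Sigma$.
\end{proof}

By the definition of $\ell$,
\[
 L_\lambda(A)=L_{\lambda^*}(A)-(\lambda-\lambda^*)V_\e(A)+O(\e|\lambda-\lambda^*|^2)P(A).
\]
Let $E$ and $A$ be tight admissible families, where from now on we drop the index~$\e$. For $C^1$ data we have $Q(A)\to Q(E_0)$, and Lemma~\ref{lem:tight} gives $T(E)\to Q(E_0)-\int_\Sigma b_1\cdot\nu_0$. Hence, if $\lambda-\lambda^*=o(\sqrt\e)$,
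\begin{equation}\label{eq:compare}
 F_\e(E)-G_\e^*(A)=\Lag_\lambda(E)-L_\lambda(A)-\e^2\int_\Sigma b_1\cdot\nu_0+o(\e^2).
\end{equation}
For Lipschitz data the last two terms are replaced by $O(\e^2)$.

We shall use the standard variation formulas \cite[Chapter~17]{Maggi}. If $Y\in C^1_c(\omega;\R^d)$, $A_s=(\id+sY)A$, and $\div^A$ is the tangential divergence, then
\begin{align}
 P_\psi(A_s)&=P_\psi(A)+s\int_{\rb A}\bigl(\psi\div^AY+Y\cdot\nabla\psi\bigr)+o(s)P(A),\label{eq:varP}\\
 \frac{\dd}{\dd s}\int_{A_s}\psi&=\int_{\rb A}\psi(x+sY)\bigl(Y\cdot\nu_A+O(s)\bigr).\label{eq:varV}
\end{align}
The first holds for $\psi\in C^1$ and the second for continuous~$\psi$. The errors are uniform in $A$, and for $\psi$ and $Y$ in compact subsets of~$C^1$. For subsets of $\Omega$ we apply these formulas to each horizontal slice and integrate in~$t$.

Since $\omega$ is connected, we can fix $X\in C_c^\infty(\omega;\R^d)$ with $\int_{E_0}\div(gX)=1$. The next lemma selects a multiplier for which errors in the volume are cheap to correct.

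\begin{lemma}\label{lem:volume}
Let the data be Lipschitz and let $E$ be a tight family.
\begin{enumerate}
\item[(i)] If $U(E)=o(\e)$, the number $\lambda$ defined by $\int_E\div(f_\lambda X)=0$ satisfies $\lambda-\lambda^*=o(\sqrt\e)$.
\item[(ii)] Let $m\coloneqq|V(E)-a|$. There is $s=O(m)$ such that $E'\coloneqq(\id+sX)E$ is admissible and tight. For bounded $\lambda$,
\[
 |\Lag_\lambda(E')-\Lag_\lambda(E)|\le Cm\Bigl(\e+m+\Bigl|\int_E\div(f_\lambda X)\Bigr|\Bigr).
\]
\end{enumerate}
The same holds for tight families in $\omega$, with $V_\e$ and $L_\lambda$ in place of $V$ and~$\Lag_\lambda$.
\end{lemma}

\begin{proof}
(i) Since $\int_E\div(gX)\to1$, it suffices to estimate $\int_E\div(fX)$. Given $\kappa\in(0,1)$, let $f'$ be the truncation of $f$ at $\pm\kappa$, and let $f''=f-f'$. The Gauss--Green formula gives $|\int_E\div(f'X)|\le C\kappa$ and $\int_{E_0}\div(f''X)=0$. Moreover $|\div(f''X)|\le C|f|/\kappa$ almost everywhere. Hence
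\[
 \Bigl|\int_E\div(fX)\Bigr|\le C\kappa+CU(E)/\kappa ,
\]
and we optimise in~$\kappa$.

(ii) By~\eqref{eq:varV}, the derivative of $s\mapsto V((\id+sX)E)$ is $1+o(1)+O(s)$, which gives~$s$. The deformation changes $S$ by $O(s)$. It changes $\int_Ef_\lambda$ by $s\int_E\div(f_\lambda X)+O(s^2)$. The argument in $\omega$ is the same, because $\e P_{g\ell}$ changes continuously and by $O(\e s)$.
\end{proof}

We call an admissible family converging to $E_0$ a \emph{recovery family} if its energy is at most $m_0+\e P_w(E_0)+o(\e)$. By~\eqref{eq:excess}, such a family is tight and has $U=o(\e)$.

\subsection{The lower bound}

We pass from $\Omega$ to $\omega$ by averaging.

\begin{lemma}\label{lem:average}
Let $\tilde\gamma>0$ be continuous on $\overline\Omega$ and Lipschitz in $x$, with $\mean{\tilde\gamma}=1$. Let $\psi>0$ and $k$ be continuous on~$\overline\omega$. For $E\subset\Omega$ of finite perimeter put $D\coloneqq\int_{\rb E}|\eta|$. Then there is $A\subset\omega$ with $|A\symdiff E|\le D$ and
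\[
 P_\psi(A)+\int_Ak\le\int_{\rb E}\psi\tilde\gamma|\nu|+\int_Ek\tilde\gamma+\|\psi\nabla\tilde\gamma\|_{L^\infty}D .
\]
\end{lemma}

\begin{proof}
Let $u\coloneqq\mean{\tilde\gamma\chi_E}$. Let $Z$ be the set of $x$ for which $\chi_E(x,\cdot)$ is not essentially constant. Slicing by vertical lines gives $|Z|\le D$. For $\xi\in C_c^1(\omega;\R^d)$,
\[
 \int_\omega u\div\xi=\int_{\rb E}\tilde\gamma\,\xi\cdot\nu-\int_\omega\xi\cdot\mean{\chi_E\nabla\tilde\gamma}.
\]
The last integrand vanishes outside $Z$, because $\mean{\nabla\tilde\gamma}=0$. So $\int\psi\dd|Du|+\int ku$ is bounded by the right side of the claim. By the coarea formula, the claim holds for $A=\{u>s\}$ with some $s\in(0,1)$. Over $\omega\setminus Z$ this set coincides with~$E$.
\end{proof}

\begin{proposition}\label{prop:lower}
Theorem~\ref{thm:main}\textup{(i)} holds for every recovery family $E$, both for $C^1$ and for Lipschitz data.
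\end{proposition}

\begin{proof}
Let the data be $C^1$, and take $\lambda$ from Lemma~\ref{lem:volume}(i). All functions with index $\lambda$ converge in $C^1$ to their values at~$\lambda^*$. Fix $\vartheta\in(0,1)$, and choose $N\in C_c^\infty(\omega;\R^d)$ with $|N|\le1$ and $\int_\Sigma|N-\nu_0|\le\vartheta$. The constants below do not depend on $\vartheta$ or~$N$, although the smallness of $\e$ may. Put $Y\coloneqq\phi_\lambda N$, and let $\tilde E$ be the image of $E$ under
\[
 (x,t)\mapsto\bigl(x-\e Y(x,t),t\bigr).
\]
Then $|\tilde E\symdiff E|\le C\e$. By the change of variables formula for normals and Lemma~\ref{lem:tight},
\begin{equation}\label{eq:straight}
 \int_{\rb\tilde E}|\eta|=\e\int_{\rb E}|q+\partial_tY\cdot\nu|+o(\e)=\e\int_\Sigma\mean{|\partial_t\phi|}(1-N\cdot\nu_0)+o(\e)\le C\vartheta\e .
\end{equation}

\emph{The surface term.} The tangential divergence of $\mean{w_*\gamma\phi}N=0$ vanishes. Therefore, on~$\Sigma$,
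\[
 \mean[\big]{w_*\gamma\div^{E_0}(\phi N)+\phi N\cdot\nabla(w_*\gamma)}=(N\cdot\nu_0)\,\mean{\phi\nabla(w_*\gamma)}\cdot\nu_0 .
\]
By~\eqref{eq:varP} and Lemma~\ref{lem:tight},
\begin{equation}\label{eq:lowsurf}
 \int_{\rb\tilde E}w_\lambda\gamma_\lambda|\nu|=\int_{\rb E}w_\lambda\gamma_\lambda|\nu|-\e\int_\Sigma\mean{\phi\nabla(w_*\gamma)}\cdot\nu_0+O(\vartheta\e).
\end{equation}

\emph{The bulk term.} Let $\psi\coloneqq f_\lambda\gamma_\lambda$. Since $f=0$ on $\Sigma$, we have $\int_{\rb E}|\psi||\nu|\to0$. So \eqref{eq:varV} gives
\[
 \int_{\tilde E}\psi=\int_E\psi-\e\int_E\div(\psi Y)+\frac{\e^2}2\int_{\rb E}(Y\cdot\nabla\psi)(Y\cdot\nu)+o(\e^2).
\]
Because $\mean{\psi Y}=0$, the function $\Xi(x,t)\coloneqq\int_0^t\div(\psi Y)$ vanishes at $t=0$ and $t=1$. Using Lemma~\ref{lem:tight} again,
\[
 \int_E\div(\psi Y)=\e\int_{\rb E}\Xi q=\e\int_\Sigma\mean{\phi\,\partial_t\Xi}+o(\e)=\e\int_\Sigma\mean{\phi^2\nabla(f\gamma)}\cdot N+o(\e).
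\]
It follows that
\begin{equation}\label{eq:lowbulk}
 \int_{\tilde E}f_\lambda\gamma_\lambda=\int_Ef_\lambda\gamma_\lambda-\frac{\e^2}2\int_\Sigma\mean{\phi^2\nabla(f\gamma)}\cdot\nu_0+O(\vartheta\e^2).
\end{equation}

\emph{Conclusion.} Apply Lemma~\ref{lem:average} to $\tilde E$, with density $\gamma_\lambda$, weight $\e w_\lambda$ and $k=f_\lambda$. Combine the result with \eqref{eq:straight}--\eqref{eq:lowbulk}, \eqref{eq:key}, \eqref{eq:deficit} and~\eqref{eq:b1}. We obtain a set $A$ with $|A\symdiff\tilde E|\le C\vartheta\e$ and
\begin{equation}\label{eq:lowfinal}
 L_\lambda(A)\le\Lag_\lambda(E)-\e^2\int_\Sigma b_1\cdot\nu_0+C\vartheta\e^2 .
\end{equation}
Since $|A\symdiff E|\le C\e$, \eqref{eq:LU} shows that $A$ is tight. For the same reason $|\int_A\div(f_\lambda X)|\le C\e$. By~\eqref{eq:varV} and the identity $\ell=\mean\phi$ on $\Sigma$,
\[
 V(\tilde E)=a-\e P_{g\ell}(E_0)+O(\vartheta\e).
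\]
Hence $|V_\e(A)-a|\le C\vartheta\e$. By Lemma~\ref{lem:volume}(ii) we can make $A$ admissible while keeping tightness and~\eqref{eq:lowfinal}. Now \eqref{eq:compare} gives $G_\e^*(A)\le F_\e(E)+C\vartheta\e^2$. We conclude by letting $\vartheta$ tend to zero slowly with~$\e$.

For Lipschitz data, apply Lemma~\ref{lem:average} to $E$ itself. This gives $|A\symdiff E|\le C\e$ and $L_\lambda(A)\le\Lag_\lambda(E)+C\e^2$. The last paragraph then applies with $\vartheta=1$.
\end{proof}

\subsection{The upper bound}

We need two lemmas. The first is a version of the usual density argument.

\begin{lemma}\label{lem:confine}
Let $\hat w$ be continuous, with $0<c_0\le\hat w\le C_0$. There are $K_0,r_0>0$, depending only on $\omega,c_0,C_0$, with the following property. If $P(A)<\infty$, $x\in\omega$, $r\le r_0$ and
\[
 P_{\hat w}(A)+\frac{K_0}r|A\cap B_s(x)|\le P_{\hat w}(A\setminus B_s(x))\qquad\text{for all }s\le r,
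\]
then $|A\cap B_s(x)|=0$ for some $s>0$.
\end{lemma}

\begin{proof}
Suppose that $m(s)\coloneqq|A\cap B_s(x)|$ is always positive. For almost every $s\le r$ the hypothesis gives
\[
 c_0\,\mathcal H^{d-1}(\rb A\cap B_s(x))+K_0m(s)/r\le C_0m'(s).
\]
Thus $P(A\cap B_s(x))\le Cm'(s)$. The relative isoperimetric inequality in $\omega$ gives $m^{1-1/d}\le Cm'$, so $m(r/2)\ge cr^d$. Integrating $C_0m'\ge K_0m/r$ over $(r/2,r)$, we get $m(r)\ge cK_0r^d$. This is impossible for large~$K_0$.
\end{proof}

The second lemma attaches a meniscus to a set that is almost minimal in the sense of Definition~\ref{def:almost}. Its constants depend only on $K$ and~$\omega$. In particular they involve no bound on the individual principal curvatures.

\begin{lemma}\label{lem:meniscus}
Fix $K\ge1$. Let $A\subset\omega$ be almost minimal. Suppose that $\rb A$ is nonempty and of class $C^2$, with mean curvature $H$ satisfying $\e|H|\le1$.
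\begin{enumerate}
\item[(a)] There is a Lipschitz function $\rho$ on $\omega$ with $\{\rho<-C\e^2\}\subset A\subset\{\rho<C\e^2\}$ such that, for all bounded Borel functions~$\psi$,
\begin{equation}\label{eq:area}
 \int_{\{|\rho|<3K\e\}}\psi=\int_{\rb A}\int_{-3K\e}^{3K\e}\psi(x_s(y))J(y,s)\dd s .
\end{equation}
Here $x_s(y)=y+s\nu_A(y)+O(\e^2)$ and $0\le J\le e^{sH(y)}+C\e^2$, and $\rho(x_s(y))=s$ wherever $J>0$.
\item[(b)] Let $\delta\ge\e$ be small. Let $\varphi(x,t)$ be of class $C^1$ for $x$ within distance $4K\e$ of $\omega$, with $|\varphi|,|\partial_t\varphi|\le K$ and $\e|\nabla\varphi|\le K\delta$. For almost every $\theta\in(-2K,2K)$, the set
\[
 E^\theta\coloneqq\{(x,t)\in\Omega:\rho(x)<\e(\varphi(x,t)+\theta)\}
\]
has finite perimeter, and $q=-(\partial_t\varphi+O(\delta))|\nu|$ on $\rb E^\theta$. For continuous $\psi\ge0$,
\begin{equation}\label{eq:menisc}
 \int_{\rb E^\theta}\psi|\nu|\le(1+C\delta^2)\int_{\rb A}\mean[\big]{\psi(x_{s_\theta}(y),t)J(y,s_\theta)} .
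\end{equation}
Here $s_\theta=\e(\varphi(y,t)+\theta)+O(\e\delta)$ is the solution of $s=\e(\varphi(x_s(y),t)+\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the open representative of $A$, and let
\[
 \rho_A\coloneqq\dist(\cdot,A)-\dist(\cdot,\omega\setminus A),\qquad\omega'\coloneqq\{x\in\omega:\dist(x,\partial\omega)>C_1\e^2\}.
\]
On the torus, $\omega'\coloneqq\omega$. Let $x\in\omega'$ with $0<\rho_A(x)<3K\e$, and let $y\in\overline A$ be nearest to~$x$. We claim that $y\in\rb A$ if $C_1$ is large.

Every blow-up of $A$ at $y$ lies in the half-space $\Pi\coloneqq\{v:v\cdot(x-y)\le0\}$. If $y\in\omega$, the claim follows from Theorem~\ref{thm:regularity}(ii) and~(iv). Suppose that $y\in\partial\omega$, and let $n$ be the outer normal of $\omega$ there. Since $\partial\omega$ is of class~$C^2$,
\[
 (x-y)\cdot n\le-\dist(x,\partial\omega)+C|x-y|^2<0 .
\]
In particular $y$ is a limit of points of $A$ and of $\omega\setminus\overline A$, so it lies in the closure of $\rb A$. Take a blow-up as in Theorem~\ref{thm:regularity}(iii) and extend it by reflection across~$n^\perp$. The result minimises perimeter in $\R^d$ and has the origin on its boundary. Because $(x-y)\cdot n<0$, it lies both in $\Pi$ and in the mirror image of~$\Pi$, and these half-spaces are distinct. Its tangent cone at the origin then contradicts Theorem~\ref{thm:regularity}(iv). This proves the claim. For $\rho_A(x)<0$ we argue with the complement.

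The set $\{\rho_A=0\}\cap\omega$ is null. At almost every $x\in\omega'$ with $|\rho_A(x)|<3K\e$, the nearest point $y$ is therefore unique, $\nabla\rho_A(x)=\nu_A(y)$, and $x=y+s\nu_A(y)$ with $s=\rho_A(x)$. For these pairs $(y,s)$ the principal curvatures satisfy $1+s\kappa_i\ge0$. So the Jacobian of $(y,s)\mapsto y+s\nu_A(y)$ is
\[
 \prod_i(1+s\kappa_i)\le e^{sH}.
\]
Let $Z\in C_c^1(\R^d;\R^d)$ agree near $\partial\omega$ with the outward gradient of the signed distance from $\partial\omega$. Then $\Theta\coloneqq\id-C_1\e^2Z$ is a diffeomorphism of $\R^d$ that maps $\omega$ onto~$\omega'$. On the torus let $\Theta\coloneqq\id$. Put
\[
 \rho\coloneqq\rho_A\circ\Theta,\qquad x_s(y)\coloneqq\Theta^{-1}(y+s\nu_A(y)).
\]
Let $J$ be the Jacobian of $(y,s)\mapsto x_s(y)$ on the pairs above, and zero on all other pairs. The area formula gives~(a). Note also that $\partial_sx_s=\nu_A+O(\e^2)$, and that $\nabla\rho(x_s)=\nu_A+O(\e^2)$ where $J>0$.

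(b) Let $v\coloneqq\rho/\e-\varphi$. For almost every $\theta$, the set $E^\theta=\{v<\theta\}$ has finite perimeter and its normal is parallel to $(\nabla v,-\partial_t\varphi)$. Since $\e|\nabla v|=1+O(\delta)$, this gives the formula for~$q$. For $\zeta\in C_c(-2K,2K)$, the coarea formula gives
\[
 \int\zeta(\theta)\int_{\rb E^\theta}\psi|\nu|\dd\theta=\int_\Omega\zeta(v)\psi|\nabla v| .
\]
On the right we use~\eqref{eq:area} and substitute $\theta=s/\e-\varphi(x_s(y),t)$ for~$s$. This produces the factor
\[
 |\nabla v|\frac{\partial s}{\partial\theta}=\frac{|\nu_A-\e\nabla\varphi|+O(\e^2)}{1-\e\nu_A\cdot\nabla\varphi+O(\e^2)}=1+O(\delta^2).
\]
Letting $\zeta\ge0$ be arbitrary and $\psi$ range over a countable dense set, we obtain~\eqref{eq:menisc}.
\end{proof}

\begin{proposition}\label{prop:upper}
Theorem~\ref{thm:main}\textup{(ii)} holds for every recovery family $A$, both for $C^1$ and for Lipschitz data.
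\end{proposition}

\begin{proof}
Take $\lambda$ from Lemma~\ref{lem:volume}(i), applied to~$A$. Fix $\vartheta\in(0,1]$ and put $\kappa\coloneqq\vartheta\sqrt\e$, so that $\lambda-\lambda^*=o(\kappa)$. Again the constants do not depend on~$\vartheta$.

\emph{Step 1: regularisation.} Choose smooth functions $\hat w$ and $k$ with
\[
 w_\lambda\le\hat w\le w_\lambda+\e^2,\quad|\nabla\hat w|\le C,\quad|k|\le\kappa,\quad\|k-\kappa(1-2\chi_A)\|_{L^1}\le\e^3 .
\]
Let $A'$ minimise $\e P_{\hat w}(A')+\int_{A'}(f_\lambda+k)$ without constraint, and put $\Delta\coloneqq|A'\symdiff A|$. Comparison with $A$ gives
\begin{equation}\label{eq:gain}
 L_\lambda(A')+\kappa\Delta\le L_\lambda(A)+C\e^3 .
\end{equation}
By~\eqref{eq:LU},
\[
 \e P_{w_\lambda}(A')+U(A')+\kappa\Delta/2\le\e P_w(E_0)+o(\e).
\]
So $\Delta\to0$ and $A'\to E_0$. Lower semicontinuity now shows that $A'$ is tight, that $U(A')=o(\e)$, and that $\Delta=o(\sqrt\e)$.

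\emph{Step 2: the curvature of $A'$.} By Appendix~\ref{app:regularity}, $\rb A'$ is of class $C^2$ and
\[
 \e(\hat wH+\nabla\hat w\cdot\nu_{A'})+f_\lambda+k=0 .
\]
If $f(x)\ge C\sqrt\e$ with $C$ large, then $f_\lambda+k\ge K_0\sqrt\e$ on $B_{\sqrt\e}(x)\cap\omega$. Lemma~\ref{lem:confine} then shows that $x\notin\rb A'$. The same argument applies to the complement, so $|f|\le C\sqrt\e$ on~$\rb A'$. For $N\in C_c^\infty(\omega;\R^d)$ with $|N|\le1$, it follows that
\begin{align*}
 \int_{\rb A'}f^2&\le\int_\omega(\chi_{A'}-\chi_{E_0})\div(f^2N)+C\e\int_{\rb A'}(1-N\cdot\nu_{A'})\\
 &\le C_NU(A')+C\e\int_\Sigma(1-N\cdot\nu_0)+o(\e).
\end{align*}
As $N$ is arbitrary, $\int_{\rb A'}f^2=o(\e)$. The equation for $H$ now gives
\begin{equation}\label{eq:H}
 \e|H|\le C\sqrt\e,\qquad\e\int_{\rb A'}H^2\le C\vartheta^2 .
\end{equation}

\emph{Step 3: the Jacobian.} Apply Lemma~\ref{lem:meniscus} to $A'$, with $\delta=\e$ and with $K$ a bound for $\phi_\lambda$ and its first derivatives. We claim that
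\begin{equation}\label{eq:J}
 \int_{\rb A'}|J(y,s)-1|\le C\vartheta\sqrt\e\qquad\text{for almost every }|s|<2K\e .
\end{equation}
The positive part of $J-1$ is at most $C\e|H|+C\e^2$, so its integral obeys this bound by~\eqref{eq:H}. For the negative part we compare $A'$ with $\{\rho<s\}$. By~\eqref{eq:menisc} with $\varphi=0$, by~\eqref{eq:area}, and by Step~2,
\[
 P_{\hat w}(\{\rho<s\})\le\int_{\rb A'}\hat wJ(\cdot,s)+C\e,\qquad\int_{\{|\rho|<3K\e\}}|f_\lambda+k|\le C\vartheta\e^{3/2}.
\]
The minimality of $A'$ gives $\int_{\rb A'}\hat w(J(\cdot,s)-1)\ge-C\vartheta\sqrt\e$, and \eqref{eq:J} follows.

\emph{Step 4: the meniscus.} Let $\varphi$ be the mollification of $\phi_\lambda$ in $x$ at scale~$\e$. Then $\varphi-\phi_\lambda$ and its $t$-derivative are $O(\e)$. Let $E\coloneqq E^\theta$, for some $\theta\in(0,\e)$ to which Lemma~\ref{lem:meniscus}(b) applies. Thus $s_\theta=\e\phi_\lambda(y,t)+O(\e^2)$. By \eqref{eq:profile} and~\eqref{eq:deficit},
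\[
 R-\tau_\lambda q\le(1+C\e^2)w_\lambda\gamma_\lambda|\nu|\qquad\text{on }\rb E .
\]
Let the data be~$C^1$. In~\eqref{eq:menisc} we expand $w_\lambda\gamma_\lambda$ around $y$ and use
\[
 J(y,s_\theta)\le1+\e\phi_\lambda H+C\e^2(1+H^2).
\]
The term $\e Hw_\lambda\mean{\gamma_\lambda\phi_\lambda}$ vanishes by~\eqref{eq:profile}. With~\eqref{eq:H} we obtain
\[
 \int_{\rb E}(R-\tau_\lambda q)\le P_{w_\lambda}(A')+\e\int_{\rb A'}\mean{\phi_\lambda\nabla(w_\lambda\gamma_\lambda)}\cdot\nu_{A'}+C\vartheta\e .
\]
For the bulk term, note that $|f_\lambda|\le C\sqrt\e$ on $\{|\rho|<3K\e\}$ and that $|A'\symdiff\{\rho<0\}|\le C\e^2$. By \eqref{eq:area} and~\eqref{eq:J},
\begin{align*}
 \int_Ef_\lambda\gamma_\lambda-\int_{A'}f_\lambda&=\int_{\rb A'}\mean[\bigg]{\int_0^{\e\phi_\lambda}(f_\lambda\gamma_\lambda)(y+s\nu_{A'},t)\dd s}+O(\vartheta\e^2)\\
 &=\frac{\e^2}2\int_{\rb A'}\mean{\phi_\lambda^2\nabla(f_\lambda\gamma_\lambda)}\cdot\nu_{A'}+O(\vartheta\e^2).
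\end{align*}
Here the term $\e f_\lambda\mean{\gamma_\lambda\phi_\lambda}$ has dropped out as well. By \eqref{eq:key}, \eqref{eq:b1} and the tightness of~$A'$,
\begin{equation}\label{eq:upfinal}
 \Lag_\lambda(E)\le L_\lambda(A')+\e^2\int_\Sigma b_1\cdot\nu_0+C\vartheta\e^2 .
\end{equation}
For Lipschitz data take $\vartheta=1$, and replace $w_\lambda\gamma_\lambda$ and $f_\lambda\gamma_\lambda$ by their values at $y$, up to $O(\e)$. The same two cancellations give $\Lag_\lambda(E)\le L_\lambda(A')+C\e^2$.

\emph{Step 5: the volume.} Since $|E\symdiff A'|\le C\e$, \eqref{eq:LU} shows that $E$ is tight. By \eqref{eq:area} and~\eqref{eq:J}, and because $A$ is admissible,
\[
 V(E)=V(A')+\e P_{g\ell}(E_0)+o(\e),\qquad a=V(A)+\e P_{g\ell}(E_0)+o(\e).
\]
Hence $|V(E)-a|\le C\Delta+o(\e)$. By the choice of $\lambda$, we also have $|\int_E\div(f_\lambda X)|\le C(\Delta+\e)$. Lemma~\ref{lem:volume}(ii) makes $E$ admissible at a cost of at most
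\[
 C\Delta(\Delta+\e)+o(\e^2)\le\kappa\Delta+o(\e^2).
\]
The term $\kappa\Delta$ was gained in~\eqref{eq:gain}. So \eqref{eq:upfinal} and \eqref{eq:compare} give $F_\e(E)\le G_\e^*(A)+C\vartheta\e^2$. For $C^1$ data we let $\vartheta$ tend to zero slowly with~$\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E_0\in\Dom$. Lemma~\ref{lem:volume}(ii), applied to the constant family $E_0$ with $\lambda=\lambda^*$, gives a recovery family for~$G_\e^*$. Proposition~\ref{prop:upper} then gives one for~$F_\e$. Given any admissible family converging to $E_0$, replace each member by the corresponding member of this recovery family whenever that lowers the energy. The result is a recovery family. So (i) and (ii) follow from the two propositions, and they hold equally along sequences $\e_k\downarrow0$.

Both infima are at most $m_0+C\e$. Sets that minimise up to $\e^3$ therefore subconverge to elements of~$\Dom$, and (iii) follows from (i) and~(ii). For $C^1$ data, consider the $\Gamma$-limits of $\e^{-2}(F_\e-m_\e)$ and $\e^{-2}(G_\e^*-m_\e)$ along a sequence. They are infinite outside $\Dom$, they agree on $\Dom$ by (i) and~(ii), and their minimum is zero. This is the asserted equivalence.
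\end{proof}

\subsection{The explicit expansions}

\begin{proof}[Proof of Theorem~\ref{thm:F2}]
By Theorem~\ref{thm:main} we may work with~$G_\e^*$. A family with $G_\e^*(A)\le m_0+\e m_1+C\e^2$ can only converge to a minimiser $E_0$ of~$F^1$. It is then tight, so $Q(A)\to Q(E_0)$. It remains to study
\[
 I(A)\coloneqq\e^{-2}\bigl(U(A)+\e P_{w_*}(A)-\e m_1\bigr).
\]

(a) Choose $\xi\in C_c^1(\omega;\R^d)$ with $|\xi|\le1$, equal near $\Sigma$ to the gradient of the signed distance from~$E_0$. Put
\[
 \psi\coloneqq w_*-\e\mu g\ell,\qquad k_\e\coloneqq\div(\psi\xi)-\mu g .
\]
The functions $k_\e$ converge uniformly to a continuous function~$k$. By Lemma~\ref{lem:ode}, $k=H_w+\ell|\nabla f|-\mu g$ on~$\Sigma$. We have $P_\psi(A)\ge\int_A\div(\psi\xi)$, with equality for~$E_0$. Using $V_\e(A)=a$, we obtain
\begin{equation}\label{eq:cal2}
 I(A)\ge-\mu\int_\Sigma g\ell+\e^{-2}\int_\omega(\chi_A-\chi_{E_0})(f+\e k_\e).
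\end{equation}
The last integral is smallest for $A=\{f+\e k_\e<0\}$, which differs from $E_0$ only within distance $C\e$ of~$\Sigma$. At $x=y+\e s\nu_0(y)$ we have $f+\e k_\e=\e(s|\nabla f(y)|+k(y)+o(1))$. Hence
\[
 \liminf_{\e\downarrow0}I(A)\ge-\int_\Sigma\Bigl(\mu g\ell+\frac{k^2}{2|\nabla f|}\Bigr)=F^2(E_0)-Q(E_0).
\]

Conversely, let $Y\in C_c^\infty(\omega;\R^d)$ be such that $v\coloneqq Y\cdot\nu_0$ satisfies $\int_\Sigma g(v+\ell)=0$. For $A=(\id+\e Y)E_0$, formulas \eqref{eq:varP} and \eqref{eq:varV} give $V_\e(A)=a+o(\e)$ and
\[
 I(A)\to\int_\Sigma\bigl(kv+\tfrac12|\nabla f|v^2-\mu g\ell\bigr).
\]
Lemma~\ref{lem:volume}(ii) with $\lambda=\lambda^*$ makes $A$ admissible without changing this limit. By the choice of $\mu$, the function $v=-k/|\nabla f|$ satisfies the linear constraint. Approximating it and taking a diagonal family gives the upper bound.

(b) Here $U=0$, $w_*=w$ and $\mu=\int_\Sigma(w\div^{E_0}X+X\cdot\nabla w)$. Let $A$ be tight and $s=O(\e)$. By \eqref{eq:varP}, \eqref{eq:varV} and Reshetnyak's theorem, the map $\id+sX$ changes $V(A)$ by $s+o(\e)$, and it changes $P_w(A)$ by $\mu s+o(\e)$. If $V_\e(A)=a$, some $s=\e\int_\Sigma g\ell+o(\e)$ turns $A$ into an element of~$\Dom$. Therefore
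\[
 P_w(A)+\e\mu\int_\Sigma g\ell+o(\e)\ge m_1,
\]
which is the lower bound. For the upper bound, deform $E_0$ into an admissible set, with $s=-\e\int_\Sigma g\ell+o(\e)$.

In both cases the expansion of $m_\e$ follows by compactness.
\end{proof}

\begin{remark}\label{rem:lipschitz}
The second-order term can fail to exist for Lipschitz plates. Let $\omega=(-1,1)$, $z=a=1$, $\sigma_0=-\frac12$, $\sigma_1=\frac12+\frac x4$, and $h_0=h_1=h$ with $|h'|=1$ almost everywhere. Then $\lambda^*=0$, $f=x/4$ and $E_0=(-1,0)$. The functional $\Lag_0$ does not depend on~$h$. It is the energy for flat plates, so its infimum has a second-order expansion by Theorem~\ref{thm:F2}.

By~\eqref{eq:split}, in computing $m_\e$ we may restrict to admissible sets with $\Lag_0\le\inf\Lag_0+\e^{3/2}$. Every family of such sets is tight, so Lemma~\ref{lem:tight} holds uniformly over them. It gives $\int_{\rb E}|q-R/2|\to0$. It also gives radii $\varrho_\e\to0$, independent of $h$, such that the integral of $R$ over $\rb E\cap\{|x|>\varrho_\e\}$ tends to zero. The integral of $q$ over $\rb E\cap\{|x|<\e^2\}$ is at most $2\e$ in absolute value, so the integral of $R$ over this set tends to zero too.

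Choose $\e_k\downarrow0$ so that the intervals $[\e_k^2,\varrho_{\e_k}]$ are disjoint. Let $h'(x)=(-1)^k$ for $|x|$ in a neighbourhood of the $k$th interval. Then \eqref{eq:split} gives
\[
 m_{\e_k}=\inf\Lag_0+\e_k^2\Bigl(\frac12\int_{E_0}\overline\sigma-\frac{(-1)^k}2+o(1)\Bigr).
\]
So $\e^{-2}(m_\e-m_0-\e m_1)$ has no limit. With $Q=0$, the functional $G_\e^*$ is the one for flat plates, so the error $O(\e^2)$ in Theorem~\ref{thm:main} cannot be improved.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We construct an approximate foliation by equilibrium menisci and use its normal as a calibration. Let $(\xi,p)$ be a smooth field on $\overline\Omega$ with $|\xi|^2+p^2\le1$ and $\xi=0$ near the lateral wall. Put $\zeta\coloneqq p-\e\xi\cdot\nabla h$. The integrand in~\eqref{eq:F} is at least $\e g\xi\cdot\nu+\zeta\eta$. Suppose that
\begin{equation}\label{eq:bc}
 \zeta(\cdot,0)=-\sigma_0^\e+O(\e^{n+1}),\qquad\zeta(\cdot,1)=\sigma_1^\e+O(\e^{n+1}).
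\end{equation}
Then the divergence theorem gives, uniformly in~$E$,
\begin{equation}\label{eq:cal3}
 F_\e(E)\ge\int_E\bigl(\e\div(g\xi)+\partial_t\zeta\bigr)+O(\e^{n+1}).
\end{equation}
Equality holds for a smooth sublevel set of a function $u$ if, on its boundary, $(\xi,p)$ is the unit vector in the direction of
\begin{equation}\label{eq:direction}
 \bigl(g\nabla u-\partial_tu\,\nabla h,\ \e^{-1}\partial_tu\bigr).
\end{equation}

We first work over a neighbourhood of $\Sigma$ in which $\nabla u_0\ne0$. Insert a formal series $u=u_0(x)+\sum_{k\ge1}\e^ku_k(x,t)$ in~\eqref{eq:direction}. The resulting Taylor coefficients $\xi_k$ and $\zeta_k$ are determined by $u_0,\dots,u_k$ and $\partial_tu_{k+1}$. We have
\[
 \zeta_0=\frac{\partial_tu_1}{\sqrt{g^2|\nabla u_0|^2+(\partial_tu_1)^2}} .
\]
For $k\ge1$, $\zeta_k$ is an affine function of $\partial_tu_{k+1}$ with positive slope. We impose $\e\div(g\xi)+\partial_t\zeta=gu$ order by order:
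\begin{equation}\label{eq:recursion}
 \partial_t\zeta_k=gu_k-\div(g\xi_{k-1}),\qquad\xi_{-1}\coloneqq0 .
\end{equation}
The values of $\zeta_k$ at $t=0$ and $t=1$ are required to be the $k$th Taylor coefficients of $-\sigma_0^\e$ and~$\sigma_1^\e$. For $k=0$ the solution is $\zeta_0=\sigma$. Since $|\sigma|<1$, this determines $\partial_tu_1$. Suppose that $u_0,\dots,u_{k-1}$ and $\partial_tu_k$ are known. Then $\xi_{k-1}$ is known. The average of~\eqref{eq:recursion} in $t$ determines $\mean{u_k}$, and hence~$u_k$. Now \eqref{eq:recursion} gives $\zeta_k$, with the correct values at both ends, and $\zeta_k$ gives $\partial_tu_{k+1}$. This defines all the~$u_k$.

Fix $n$, let $u\coloneqq\sum_{k\le n+1}\e^ku_k$, and let $(\xi,p)$ be the unit vector along~\eqref{eq:direction}. Take a cut-off function $\chi(x)$ that is supported in our neighbourhood and equals $1$ near~$\Sigma$. Replace $(\xi,p)$ by
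\[
 \chi\,(\xi,p)+(1-\chi)\bigl(0,(t-1)\sigma_0^\e+t\sigma_1^\e\bigr),
\]
and then replace $u_k$ by $\chi u_k$ for $k\ge1$. The new field has length at most $1$ and satisfies~\eqref{eq:bc}. The integrand in~\eqref{eq:cal3} is $gu+O(\e^{n+1})$ near $\Sigma$, and it is $\overline\sigma+O(\e)$ everywhere.

By the implicit function theorem, $E_\e^n=\{u<\lambda_\e\}$, where $\lambda_\e$ is smooth in $\e$ and $\lambda_0=\lambda^*$. This set gives equality in~\eqref{eq:cal3}. Subtract $\lambda_\e g$ from the integrand, and note that $|f|\ge c$ away from~$\Sigma$. For admissible $E$ we obtain
\[
 F_\e(E)-F_\e(E_\e^n)\ge c\int_{E\symdiff E_\e^n}|u-\lambda_\e|-C_n\e^{n+1}.
\]
Since $|\{|u-\lambda_\e|<s\}|\le Cs$, this proves~\eqref{eq:stability}. In particular $m_\e=F_\e(E_\e^n)+O(\e^{n+1})$.

The hypersurfaces $\{u=\lambda_\e\}$ depend smoothly on $\e$ up to $\e=0$. On them, the integrand in~\eqref{eq:F} is $\e/|\nabla_{x,t}u|$ times the length of the vector~\eqref{eq:direction}, which is smooth in $\e$ and nonzero. So $F_\e(E^n_\e)$ is smooth in $\e\ge0$, and Taylor's formula gives the expansion. Its coefficients do not depend on $n$, because asymptotic expansions are unique.
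\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:location}]
By~\eqref{eq:stability} with $n=2$, we have $|E_\e\symdiff E^2_\e|=O(\e^{3/2})$. Since $\xi_0=\sqrt{1-\sigma^2}\,\nabla u_0/|\nabla u_0|$, \eqref{eq:recursion} gives $g\mean{u_1}=H_w$ on~$\Sigma$. Write $\lambda_\e=\lambda^*+\e\lambda'+O(\e^2)$. The normal displacement of $\partial E^2_\e$ from $\Sigma$, averaged in $t$, is then
\[
 \e\,\frac{\lambda'-\mean{u_1}}{|\nabla u_0|}+O(\e^2)=\e\,\frac{\lambda'g-H_w}{|\nabla f|}+O(\e^2).
\]
The volume constraint forces $\lambda'=\mu$, which proves the claim for~$E_\e$.

The proof of Theorem~\ref{thm:F2}(a) applies to $G_\e$ if we replace $w_*$ by $w$ and $\ell$ by~$0$. Then $k_\e=k$, and $k=H_w-\mu g$ on~$\Sigma$. Let $A^\circ\coloneqq\{f+\e k<0\}$. Since $A_\e$ attains the lower bound in the limit, \eqref{eq:cal2} gives
\[
 \int_{A_\e\symdiff A^\circ}|f+\e k|=o(\e^2).
\]
Hence $|A_\e\symdiff A^\circ|=o(\e)$, and $A^\circ$ has the stated displacement.
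\end{proof}

\subsection{Interfaces of infinite perimeter}

\begin{proof}[Proof of Theorem~\ref{thm:irregular}]
Write $r=r_\e$ and $\delta=\delta_\e$, and put
\[
 e_F\coloneqq m_\e-m_0,\qquad e_G\coloneqq\min G_\e-m_0 .
\]
By~\eqref{eq:excess} and the relative isoperimetric inequality, $e_F,e_G\ge c\e$. So errors of size $O(\e^2)$ can be absorbed in a factor $1+C\delta$.

The functions $g$, $\sigma$, $f$ and $w$ vary by at most $C\delta$ over a distance~$r$. Using a partition of unity in $x$ at scale~$r$, we approximate
\[
 w,\qquad g\sqrt{1-\sigma^2}/w,\qquad-g\sigma/\sqrt{1-\sigma^2}
\]
within $C\delta$ by functions $\hat w$, $\hat\gamma$ and $\partial_t\varphi$, where $\varphi(\cdot,0)=0$. These are smooth in $x$ with gradients bounded by $C/r$, and $\mean{\hat\gamma}=1$. Let $C_1\delta$ bound $\e^2+|f(x)-f(y)|$ for $|x-y|\le r$. With $K_0$ from Lemma~\ref{lem:confine}, put
\[
 K_1\coloneqq(K_0+C_1)/\min g,\qquad K_2\coloneqq K_0+C_1+K_1\max g .
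\]
Let $\hat f$ be smooth and within $\e^2$ of the truncation of $f$ at $\pm K_2\delta$. Define $\hat U$ like $U$, with $\hat f$ in place of~$f$. Then $\hat U\le U+C\e^2$. Let $A$ be a minimiser, and $e$ the minimum, of
\[
 \e P_{\hat w}(A)+\hat U(A)+K_1\delta\,|V(A)-a|,\qquad A\subset\omega .
\]

\emph{Step 1: $e\le(1+C\delta)\min\{e_F,e_G\}$.} For $e_G$ this follows by testing with a minimiser of~$G_\e$. Let $E$ be admissible for~$F_\e$. Lemma~\ref{lem:average}, with $\hat\gamma$, $\hat w$ and $k=0$, gives a set $A'$ with
\[
 |A'\symdiff E|\le C\e S(E),\qquad P_{\hat w}(A')\le(1+C\delta+C\e/r)S(E).
\]
Since $|\hat f|\le C\delta$, we get
\[
 \hat U(A')+K_1\delta|V(A')-a|\le\hat U(E)+C\delta\e S(E).
\]
The claim follows from~\eqref{eq:excess}.

\emph{Step 2: properties of $A$.} If $f(x)\ge K_2\delta$, then $\hat f-K_1\delta g\ge K_0\e/r$ on $B_r(x)\cap\omega$. By Lemma~\ref{lem:confine}, $A$ is null near~$x$. In the same way, its complement is null near every point where $f\le-K_2\delta$. Hence
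\[
 U(A)\le\hat U(A)+C\e^2,\qquad|f|\le K_2\delta\quad\text{on }\rb A .
\]
The set $A$ is almost minimal and satisfies the Euler--Lagrange equation with a multiplier of size at most $K_1\delta$. So $\rb A$ is of class $C^2$ and $\e|H|\le C\delta$.

Suppose that $V(A)>a$. Since $V(\{f<0\})\le a$, there is a density point $x$ of $A$ with $f(x)\ge0$. On $B_r(x)\cap\omega$ we have $\hat f+K_1\delta g\ge K_0\e/r$. If $V(A\setminus B_r(x))\ge a$, then removing $B_s(x)$ lowers the penalty by $K_1\delta V(A\cap B_s(x))$ for all $s\le r$. Lemma~\ref{lem:confine} then gives a contradiction. So $V(A\setminus B)=a$ for some ball $B=B_s(x)$ with $s\le r$.

Removing $B$ from any set raises $U+\e P_w$, or $U+\e S$, by at most
\[
 C\delta r^d+C\e r^{d-1}\le C\e r^{d-1}.
\]
If $V(A)<a$, we argue with the complement and add a ball instead. If $V(A)=a$, we take $B=\varnothing$. In all cases $|V(A)-a|\le Cr^d$, so $e\ge c\e$.

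\emph{Step 3: $\max\{e_F,e_G\}\le(1+C\delta)e+C\e r^{d-1}$.} We write the case in which $B$ is removed. For $e_G$, test with $A\setminus B$. For $e_F$, apply Lemma~\ref{lem:meniscus} to $A$ and~$\varphi$. Here $J\le1+C\delta$. By \eqref{eq:deficit}, \eqref{eq:area} and~\eqref{eq:menisc},
\[
 S(E^\theta)\le(1+C\delta)P_w(A),\qquad U(E^\theta)\le U(A)+C\delta\e P(A).
\]
These bounds hold for almost every $|\theta|<2K$. They extend to every such $\theta$, because $\theta\mapsto E^\theta$ is continuous in $L^1$ and $S$ is lower semicontinuous. Since $E^{-3K/2}\subset A\subset E^{3K/2}$, there is a $\theta$ with $V(E^\theta\setminus B)=a$. Testing with this set and using~\eqref{eq:excess} proves the claim.

Steps 1 and 3 give
\[
 |e_F-e_G|\le C\delta e_G+C\e r^{d-1}.
\]
If $d\ge2$, then $r^{d-1}\le\delta$, and the theorem follows. Let $d=1$. If $\Dom=\varnothing$, then $e_G/\e\to\infty$ by compactness, and the quotient again tends to~$1$. Otherwise a minimiser $E_0$ of $P_w$ in $\Dom$ is a finite union of intervals. Step~3 with $A=E_0$ gives $e_F,e_G\le(1+C\delta)\e m_1$. Compactness and lower semicontinuity give $e_F,e_G\ge\e m_1-o(\e)$.
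\end{proof}

\appendix

\section{\texorpdfstring{$\Gamma$}{Gamma}-equivalence}

\begin{definition}[cf.~{\cite[Definition~4.2]{BT}}]
Two families $F_\e$ and $G_\e$ are \emph{equivalent at order $\e^2$} if there are numbers $c_\e$ with the following property. Whenever $\e^{-2}(F_\e-c_\e)$ and $\e^{-2}(G_\e-c_\e)$ both $\Gamma$-converge along a sequence $\e_k\downarrow0$, the two limits coincide, never take the value $-\infty$, and are somewhere finite.
\end{definition}

\section{Almost minimal sets}\label{app:regularity}

\begin{definition}\label{def:almost}
A set $A\subset\omega$ of finite perimeter is \emph{almost minimal} if there are a smooth positive function $\hat w$ on $\overline\omega$ and a number $\Lambda$ such that
\[
 P_{\hat w}(A)\le P_{\hat w}(A')+\Lambda|A\symdiff A'|\qquad\text{for all }A'\subset\omega .
\]
\end{definition}

We use only the following qualitative facts. For (i) and (ii) see \cite[Part~III]{Maggi}. Part (iii) follows from the density estimates and the compactness theorem in \cite[Section~2]{DPM}. Part (iv) is \cite[Theorem~15.5]{Giusti}.

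\begin{theorem}\label{thm:regularity}
Let $A$ be almost minimal.
\begin{enumerate}
\item[(i)] $A$ has an open representative for which $\partial A\cap\omega$ is the closure of $\rb A$ in~$\omega$. This closure is Lebesgue null, and $\rb A$ is a $C^{1,\alpha}$ hypersurface.
\item[(ii)] At $y\in\partial A\cap\omega$, the sets $(A-y)/r$ subconverge as $r\downarrow0$ to a nontrivial perimeter minimising cone. If this cone is a half-space, then $y\in\rb A$.
\item[(iii)] At a point of $\partial\omega$ in the closure of $\rb A$, the rescaled sets subconverge to a minimiser of the relative perimeter in the tangent half-space. The origin lies in the closure of its relative boundary.
\item[(iv)] A nontrivial perimeter minimising cone that lies in a half-space through the origin coincides with that half-space.
\end{enumerate}
\end{theorem}

If in addition $A$ is stationary for $\e P_{\hat w}(A)+\int_Ak$ with $k$ Lipschitz, then Schauder theory shows that $\rb A$ is of class $C^{2,\alpha}$. It then satisfies $\e(\hat wH+\nabla\hat w\cdot\nu_A)+k=0$ pointwise.

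\end{document}
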